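\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,fullpage}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CRY}{CRY}
\DeclareMathOperator{\rank}{rank}
\newcommand{\AltB}{\widetilde{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}

\begin{document}

\title[Pattern-Avoiding Birkhoff Polytopes]{Triangulations and Integer Decomposition for Pattern-Avoiding Birkhoff Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_n(\Pi)$ be the convex hull of the $n\times n$ permutation matrices avoiding a set of patterns $\Pi$. Davis and Sagan proved that $B_n(132,312)$ and an alternating analogue $\AltB_n(123)$ are Gorenstein and have regular, flag, unimodular triangulations. They conjectured that $B_n(\Pi)$ has the integer decomposition property for every $\Pi\subseteq\symm_3$.

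We show that this property holds for all $n$ if and only if $|\Pi|\ne1$. When $|\Pi|\ge2$, every nonempty $B_n(\Pi)$ has a regular, flag, unimodular triangulation, and we determine when it is Gorenstein. On the other hand, $B_n(231)$ for $n\ge7$ and $B_n(321)$ for $n\ge8$ are not even very ample, so the conjecture is false. The same failure occurs for every single pattern of length at least three once $n$ is large.

We also characterize the reduced words whose Birkhoff subpolytope is equivalent to the order polytope of their heap. This answers a question of Banaian, Chepuri, Gunawan, and Pan, and shows that $\AltB_n(123)$ is an order polytope.
\end{abstract}

\maketitle

\section{Introduction}

Write $\symm_n$ for the set of permutations $\sig=a_1\dots a_n$ of $[n]=\{1,\dots,n\}$. A permutation {\em contains} the pattern $\pi$ if one of its subsequences is ordered in the same way as $\pi$, and {\em avoids} $\pi$ otherwise. Let $\Av_n(\Pi)$ consist of the elements of $\symm_n$ avoiding all patterns in $\Pi$. The matrix $M_\sig=(x_{i,j})$ has $x_{i,j}=1$ if $a_i=j$, and zeros elsewhere. Our subject is the {\em $\Pi$-avoiding Birkhoff polytope}
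\[
B_n(\Pi):=\conv\{M_\sig \mid \sig\in\Av_n(\Pi)\}.
\]
Using only the {\em alternating} permutations, those with $a_1<a_2>a_3<\cdots$, gives a subpolytope $\AltB_n(\Pi)$.

A lattice polytope $P$ has the {\em integer decomposition property}, or is {\em IDP}, if for every $m\ge1$ each lattice point of $mP$ is a sum of $m$ lattice points of $P$. It is {\em very ample} if this is true for all sufficiently large $m$. A polytope with a unimodular triangulation is IDP.

Davis and Sagan~\cite{DS} introduced these polytopes. Their main results are that $B_n(132,312)$ and $\AltB_n(123)$ have regular, flag, unimodular triangulations and are Gorenstein, with symmetric and unimodal $h^*$-vectors \cite[Theorems 5.11 and 6.2, Corollary 6.9]{DS}. They asked whether these two polytopes are order polytopes \cite[Question 5.1]{DS}. On the strength of computations for $n\le5$, they conjectured that every nonempty $B_n(\Pi)$ with $\Pi\subseteq\symm_3$ is IDP \cite[Conjecture 5.14]{DS}. They also observed that $B_5(2413,3124)$ is not IDP, and asked which sets of patterns give IDP polytopes \cite[Question 5.15]{DS}.

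The closest later work is by Banaian, Chepuri, Gunawan, and Pan~\cite{BCGP}. They attached a subpolytope of the Birkhoff polytope to each Coxeter element of $\symm_n$ and proved that it is an order polytope. One member of their family is $B_n(132,312)$. A type $B$ version appears in~\cite{BCGPB}. As far as we know, the IDP conjecture has remained open.

Our main theorem finds all $\Pi\subseteq\symm_3$ to which the triangulation theorem of Davis and Sagan extends, and disproves their conjecture.

\begin{thm}\label{thm:main}
Let $\Pi\subseteq\symm_3$, and suppose that $B_n(\Pi)$ is nonempty.
\begin{enumerate}
\item[(a)] If $|\Pi|\ne1$, then $B_n(\Pi)$ has a regular, unimodular triangulation. If $|\Pi|\ge2$, then this triangulation can also be taken to be flag.
\item[(b)] If $|\Pi|\ne1$, then $B_n(\Pi)$ fails to be Gorenstein exactly when $n\ge5$ and $\Pi$ is a dihedral image of $\{231,321\}$ or $\{231,312\}$. In all the Gorenstein cases its $h^*$-vector is symmetric and unimodal.
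\item[(c)] If $\Pi=\{\pi\}$, then $B_n(\Pi)$ is not very ample for $n\ge7$ when $\pi\in\{132,213,231,312\}$, and for $n\ge8$ when $\pi\in\{123,321\}$.
\end{enumerate}
In particular, $B_n(\Pi)$ is IDP for all $n$ for which it is nonempty if and only if $|\Pi|\ne1$.
\end{thm}

Together with the computations reported in~\cite{DS}, this decides the IDP for every pair $(n,\Pi)$ with $\Pi\subseteq\symm_3$, apart from the dihedral images of $B_6(231)$, $B_6(321)$, and $B_7(321)$. We have not been able to settle those three polytopes. None of our proofs uses a computer.

The negative part of the theorem holds for patterns of any length.

\begin{thm}\label{thm:single}
If $\pi\in\symm_k$ with $k\ge3$, then $B_n(\pi)$ is not very ample for any $n\ge 9k-19$.
\end{thm}

Here is the plan of the paper. Section~\ref{sec:pre} collects the background. In Section~\ref{sec:words} we decide exactly when the Birkhoff subpolytope of a reduced word is equivalent to the order polytope of its heap. This answers \cite[Question 8.1]{BCGP}, gives a short proof of the main theorem of that paper, and shows that $\AltB_n(123)$ is an order polytope. Section~\ref{sec:two} identifies $B_n(\Pi)$ whenever $|\Pi|\ge2$ and proves parts (a) and (b) of Theorem~\ref{thm:main}. Part (c) is proved in Section~\ref{sec:one}, which does not depend on the previous two sections. Theorem~\ref{thm:single} is deduced in Section~\ref{sec:long}.

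\section{Preliminaries}\label{sec:pre}

\subsection{Unimodular Equivalence and Symmetries}

Lattice polytopes $P$ and $Q$ are {\em unimodularly equivalent}, written $P\cong Q$, if some affine bijection between their affine spans takes $P$ to $Q$ and induces a bijection on lattice points. To prove $P\cong Q$, it is enough to find affine maps with integer coefficients which restrict to inverse bijections between $P$ and $Q$. For instance, suppose that for each vertex of $P$ some coordinate is $1$ at that vertex and $0$ at all the others. Projecting onto these coordinates shows that $P$ is a unimodular simplex.

Each element $f$ of the dihedral group of the square permutes the entries of a matrix. So $B_n(f(\Pi))\cong B_n(\Pi)$ \cite[Proposition 4.2]{DS}, and we call $f(\Pi)$ a {\em dihedral image} of $\Pi$. One orbit on $\symm_3$ is $\{123,321\}$. The other four patterns are permuted like the corners of a square whose diagonals are $\{132,213\}$ and $\{231,312\}$.

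The only lattice points of $B_n(\Pi)$ are its vertices, which we identify with the corresponding permutations. Requiring some coordinates to equal $0$ or $1$ defines a face. We index matrices in the usual way, so that rows record positions and columns record values. This differs from the convention of~\cite{DS} by a rotation.

\subsection{Triangulations and the Gorenstein Property}

A lattice triangulation is {\em unimodular} if its simplices have normalized volume $1$. It is {\em flag} if its minimal nonfaces have two elements, and {\em regular} if it is the projection of the lower faces of a polytope of one higher dimension.

A lattice polytope $P$ is {\em Gorenstein} if some dilate $mP$ contains a lattice point at lattice distance $1$ from each of its facets. This is equivalent to the symmetry of the $h^*$-vector~\cite{StanleyHilbert}.

\begin{thm}[Bruns and R\"omer, \cite{BR}]\label{thm:BR}
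A Gorenstein polytope with a regular, unimodular triangulation has a unimodal $h^*$-vector. \qed
\end{thm}

The full Birkhoff polytope $B_n(\emptyset)$ satisfies both hypotheses of this theorem; see~\cite{Ath}.

\subsection{Order Polytopes and Flow Polytopes}

The {\em order polytope} $\OO(Q)$ of a finite poset $Q$ is the convex hull of the indicator vectors $\chi_I$ of its order ideals. We call $Q$ {\em graded} if all its maximal chains have the same length.

\begin{thm}[Stanley and Hibi, \cite{StanleyTwo,Hibi}]\label{thm:order}
The polytope $\OO(Q)$ has dimension $|Q|$, and the chains of order ideals of $Q$ form a regular, flag, unimodular triangulation of it. It is Gorenstein if and only if $Q$ is graded. \qed
\end{thm}

Let $G=(V,E)$ be an acyclic digraph with one source and one sink. Its {\em flow polytope} $\FF(G)\subseteq\RR^E$ consists of the nonnegative flows of total value $1$ from source to sink. The vertices of $\FF(G)$ are the indicator vectors of the directed paths from source to sink, and its dimension is $|E|-|V|+1$.

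\begin{thm}[Danilov, Karzanov, and Koshevoy, \cite{DKK}]\label{thm:DKK}
The polytope $\FF(G)$ has a regular, flag, unimodular triangulation. \qed
\end{thm}

Let $K_{n+1}$ have vertices $0,1,\dots,n$ and an edge $(a,b)$ for each $a<b$. We write $\CRY_n=\FF(K_{n+1})$; this is the flow model of the {\em Chan-Robbins-Yuen polytope} \cite{CRY,MM}.

\section{Reduced Words and Order Polytopes}\label{sec:words}

Let $u=s_{i_1}\cdots s_{i_r}$ be a word in the simple transpositions of $\symm_n$. Starting with the identity $\iota$, apply its letters in order, with $s_i$ interchanging the entries in positions $i$ and $i+1$. Let $p_t$ and $q_t$ be the values in positions $i_t$ and $i_t+1$ just before the $t$th letter acts. The word is {\em reduced} if $p_t<q_t$ for all $t$. In that case no pair of values is interchanged twice.

The {\em heap} $H(u)$ is the partial order on $[r]$ generated by putting $t$ below $t'$ whenever $t<t'$ and $|i_t-i_{t'}|\le1$; see~\cite{Stembridge}. For an order ideal $I$ of $H(u)$, let $\sig_I$ be the product of the letters indexed by $I$, taken in their original order. Following~\cite{BCGP}, for a reduced word $u$ we consider
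\[
B(u):=\conv\{M_{\sig_I}\mid I\text{ is an order ideal of }H(u)\}.
\]
Question 8.1 of~\cite{BCGP} asks whether $B(u)\cong\OO(H(u))$, and an example there shows that this can fail. The general answer depends on the graphs $G_1,\dots,G_{n-1}$ on the vertex set $[n]$, where $G_i$ has an edge $\{p_t,q_t\}$ for each $t$ with $i_t=i$. Recall that the {\em rank} of a graph is the number of edges in a spanning forest.

\begin{thm}\label{thm:forest}
For every reduced word $u$ we have $\dim B(u)=\sum_i\rank G_i$. Moreover, $B(u)\cong\OO(H(u))$ if and only if every $G_i$ is a forest.
\end{thm}

\begin{proof}
Let $I$ be an order ideal. The letters indexed by $I$ can be moved to the front of $u$ by repeatedly commuting two adjacent letters which act on disjoint pairs of positions. Such a move does not change the values $p_t,q_t$ attached to any letter. Recording the effect of each letter on the permutation matrix, we get $M_{\sig_I}=\phi(\chi_I)$, where
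\[
\phi(y)=M_\iota+\sum_{t=1}^r y_t\,(e_{i_t}-e_{i_t+1})(e_{q_t}-e_{p_t})^T.
\]
So $B(u)=\phi(\OO(H(u)))$.

Let $L$ be the lower triangular matrix with ones on and below the diagonal. It is unimodular and satisfies $L(e_i-e_{i+1})=e_i$. Hence row $i$ of $L(\phi(y)-M_\iota)$ is
\begin{equation}\label{eq:row}
\sum_{t\,:\,i_t=i} y_t\,(e_{q_t}-e_{p_t})^T.
\end{equation}
Thus the linear part of $\phi$, followed by $L$, is the direct sum of the oriented incidence maps of the $G_i$. Since $\OO(H(u))$ is full-dimensional, the dimension formula follows. If some $G_i$ has a cycle, then $\dim B(u)<r=\dim\OO(H(u))$ and the polytopes are not equivalent.

Now suppose that every $G_i$ is a forest. Given $t$ with $i_t=i$, delete the edge $\{p_t,q_t\}$ from $G_i$ and let $C$ be the component containing $q_t$. The coordinates of~\eqref{eq:row} indexed by $C$ add up to $y_t$. So $\phi$ has an affine left inverse with integer coefficients, which completes the proof.
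\end{proof}

To illustrate, the counterexample in~\cite{BCGP} is $s_2s_1s_2s_3s_2s_4s_3s_2s_1s_2$ in $\symm_5$. Here $G_2$ has five edges on five vertices, so it is not a forest.

Next let $c$ be a product of $s_1,\dots,s_{n-1}$ in some order. The $c$-sorting word of the longest permutation consists of the letters in an order ideal of the heap of $cc\cdots c$; see \cite[Section 2]{BCGP}. So the following result recovers the main theorem of~\cite{BCGP}.

\begin{cor}\label{cor:coxeter}
If a reduced word $u$ consists of the letters in an order ideal of the heap of $cc\cdots c$, then $B(u)\cong\OO(H(u))$.
\end{cor}

\begin{proof}
Fix $i$ and write $c=vs_iv'$. The $(j+1)$st occurrence of $s_i$ interchanges $p=c^jv(i)$ and $q=c^jv(i+1)$. As $c$ is an $n$-cycle, there is a $d$ with $v(i+1)=c^dv(i)$, and so $q=c^d(p)$ for every $j$. Therefore each vertex of $G_i$ has at most one larger neighbor. The smallest vertex on a cycle would have two, so $G_i$ is a forest.
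\end{proof}

We can now treat both polytopes in the main theorems of Davis and Sagan. The two posets below were identified in \cite[Proposition 5.2]{DS}, and the first equivalence is due to~\cite{BCGP}. The second equivalence answers the other half of \cite[Question 5.1]{DS}.

\begin{cor}\label{cor:DS}
The polytope $B_n(132,312)$ is equivalent to the order polytope of the shifted diagram of shape $(n-1,\dots,1)$. The polytope $\AltB_n(123)$ is equivalent to the order polytope of the Young diagram of shape $(k-1,\dots,1)$, where $k=\lceil n/2\rceil$. Both posets are graded.
\end{cor}

\begin{proof}
First take
\[
u=(s_1s_2\cdots s_{n-1})(s_1s_2\cdots s_{n-2})\cdots(s_1).
\]
The letter $s_i$ in the $j$th factor interchanges $j$ and $i+j$, so each $G_i$ is a union of disjoint paths. An order ideal keeps the first $\la_j$ letters of the $j$th factor, where $\la$ is a partition into distinct parts of size at most $n-1$. So $H(u)$ is the stated shifted diagram. The corresponding permutation has $j$ in position $\la_j+1$ for each nonzero part $\la_j$, and has its other values in increasing order. These are exactly the permutations in which every entry is a left-to-right minimum or maximum, that is, the elements of $\Av_n(132,312)$. Now apply Theorem~\ref{thm:forest}.

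For the second polytope, let $n=2k$. An alternating permutation avoids $123$ exactly when its entries in odd positions decrease and its entries in even positions decrease. Such a permutation has $a_{2k-1}=1$, and deleting this entry gives $\AltB_{2k}(123)\cong\AltB_{2k-1}(123)$, as noted in \cite[Section 5]{DS}. So it suffices to treat even $n$. Replace $a_1\dots a_{2k}$ by the inverse of
\[
a_{2k-1}a_{2k-3}\dots a_1\ a_{2k}a_{2k-2}\dots a_2.
\]
This operation permutes the coordinates of the matrices. It produces exactly the shuffles of $1,\dots,k$ with $k+1,\dots,2k$ in which $b$ precedes $k+b$ for all $b\in[k]$.

Let $u$ be the product of the factors $s_{k+b-1}s_{k+b-2}\cdots s_{2b}$ for $b=1,\dots,k-1$. The letter $s_{a+b-1}$ in the $b$th factor interchanges $a$ and $k+b$, so each $G_i$ is a matching. An order ideal keeps the first $\mu_b$ letters of the $b$th factor, where $\mu_1\ge\mu_2\ge\cdots$ and $\mu_b\le k-b$. So $H(u)$ is the stated Young diagram. The corresponding permutation is the shuffle in which $k+b$ precedes exactly $\mu_b$ elements of $[k]$. These are the shuffles found above, and Theorem~\ref{thm:forest} applies again.

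Finally, in both diagrams a cover increases the sum of the row and column indices by one, there is a unique minimal cell, and all maximal cells have the same sum. So both are graded.
\end{proof}

\section{Avoiding Two or More Patterns in $\symm_3$}\label{sec:two}

The results of this section are summarized in Table~\ref{tab:summary}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
$\Pi$ & $B_n(\Pi)$ & Gorenstein\\ \hline
$\{231,321\}$ & $\CRY_n$ & only for $n\le4$\\
$\{231,312\}$ & $\CRY_n$ & only for $n\le4$\\
$\{132,312\}$ & order polytope of a shifted staircase & yes\\
$\{231,312,321\}$ & order polytope of a fence & yes\\
$\{123,321\}$ with $n=4$ & unit square & yes\\
all other cases & unimodular simplex & yes\\ \hline
\end{tabular}
\medskip
\caption{The nonempty polytopes $B_n(\Pi)$ with $\Pi\subseteq\symm_3$ and $|\Pi|\ge2$, up to dihedral symmetry and unimodular equivalence.}\label{tab:summary}
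\end{table}

In a $231$-avoiding permutation, the values smaller than $a_1$ come immediately after $a_1$. By induction, the permutation splits into {\em blocks}, each of which occupies positions $a+1,\dots,b$ for some $a<b$, uses the same set of values, and begins with $b$. The elements of $\Av_n(231,321)$ are those whose blocks have the form $b,a+1,\dots,b-1$. The elements of $\Av_n(231,312)$ are those whose blocks are decreasing.

The first equivalence in the next proposition is known from \cite[Proposition 4.4]{DS} and~\cite{MM}. We include it because one proof covers both.

\begin{prop}\label{prop:CRY}
We have $B_n(231,321)\cong\CRY_n$ and $B_n(231,312)\cong\CRY_n$.
\end{prop}

\begin{proof}
In either case, the permutations correspond to the paths from $0$ to $n$ in $K_{n+1}$, with the edge $(a,b)$ standing for the block in positions $a+1,\dots,b$. Let $N_{a,b}$ be the $n\times n$ zero-one matrix recording the entries of this block. Then $f\mapsto\sum f_{a,b}N_{a,b}$ maps $\CRY_n$ onto the polytope in question, and we only need an integral left inverse.

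In the first case, the only $1$ of $N_{a,b}$ on or above the diagonal is in position $(a+1,b)$. So $f_{a,b}=x_{a+1,b}$. In the second case, for $a<b$ the matrix $N_{a',b'}$ has a $1$ in position $(a+1,b)$ exactly when $(a',b')=(a-t,b+t)$ for some $t\ge0$. So $f_{a,b}=x_{a+1,b}-x_{a,b+1}$, where coordinates outside the matrix are taken to be zero.
\end{proof}

The failure of the Gorenstein property for $\CRY_5$ was noted in \cite[Section 6]{DS}. The general case is a standard computation with flows.

\begin{lemma}\label{lem:CRYgor}
The polytope $\CRY_n$ is Gorenstein if and only if $n\le4$.
\end{lemma}

\begin{proof}
For $n\le2$ we have a point or a unit segment, so let $n\ge3$. Call the edges $(0,1)$ and $(n-1,n)$ {\em special}. The inequalities $f_e\ge0$ for special $e$ follow from the others by conservation of flow at $1$ and $n-1$. Deleting any other edge $e$ leaves a graph with one source and one sink, so $f_e\ge0$ defines a facet. Since $f_e=1$ at some vertex, $f_e$ measures lattice distance from this facet.

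Thus $\CRY_n$ is Gorenstein exactly when some integer flow equals $1$ on all nonspecial edges. For $n=3,4$ we get such a flow by putting $n-1$ on the special edges. For $n\ge5$, conservation at the vertex $2$ would require $2=n-2$, which is false.
\end{proof}

\begin{thm}\label{thm:classify}
Let $\Pi\subseteq\symm_3$ with $|\Pi|\ge2$, and suppose that $B_n(\Pi)$ is nonempty. If $\Pi$ is a dihedral image of $\{231,321\}$ or $\{231,312\}$, then $B_n(\Pi)\cong\CRY_n$. Otherwise $B_n(\Pi)$ is equivalent to the order polytope of a graded poset.
\end{thm}

\begin{proof}
Note that a unimodular simplex is the order polytope of a chain, and the unit square is the order polytope of a two-element antichain. The cases $n\le2$ are trivial.

Suppose first that $\{123,321\}\subseteq\Pi$. Then $n\le4$ by the Erd\H{o}s-Szekeres theorem. If $n=3$, the vertices are among $132,213,231,312$. These are singled out by the coordinates $x_{1,1},x_{3,3},x_{3,1},x_{1,3}$, respectively, so we have a unimodular simplex. If $n=4$, the vertices are among $2143,2413,3142,3412$. The coordinates $x_{1,2}$ and $x_{2,1}$ give an equivalence between the convex hull of these four matrices and the unit square. Avoiding any further pattern in $\symm_3$ leaves at most one of them.

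If $\Pi$ contains a dihedral image of $\{123,312\}$, then $B_n(\Pi)$ is a unimodular simplex, because $B_n(123,312)$ is one \cite[Proposition 4.6]{DS}.

Next suppose that $\Pi$ contains a monotone pattern and that neither previous case applies. By symmetry the pattern is $321$, and then $\Pi$ contains none of $123,132,213$. The sets $\{231,321\}$ and $\{312,321\}$ are dihedral images of each other and are covered by Proposition~\ref{prop:CRY}. For $\Pi=\{231,312,321\}$, all blocks have size at most two. So all coordinates are integral affine functions of the $x_{i,i+1}$, and at the vertices these form an arbitrary zero-one sequence with no two consecutive ones. Replace $x_{i,i+1}$ by $1-x_{i,i+1}$ for even $i$. The result is the order polytope of the fence on $[n-1]$ in which each even number lies below its neighbors, and this poset is graded.

Finally, suppose that $\Pi$ contains no monotone pattern. If $|\Pi|=2$, then up to symmetry $\Pi$ is $\{231,312\}$ or $\{132,312\}$, and we use Proposition~\ref{prop:CRY} or Corollary~\ref{cor:DS}. If $|\Pi|\ge3$, then up to symmetry $\Pi\supseteq\{132,231,312\}$. In a permutation avoiding these patterns, all blocks are decreasing and only the first can have more than one element. So the vertices have distinct values of $a_1$, and the coordinates $x_{1,j}$ show that $B_n(\Pi)$ is a unimodular simplex.
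\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
The case $\Pi=\emptyset$ was recalled in Section~\ref{sec:pre}. For $|\Pi|\ge2$, combine Theorem~\ref{thm:classify} with Theorems~\ref{thm:order} and~\ref{thm:DKK} and Lemma~\ref{lem:CRYgor}. Unimodality in the Gorenstein cases follows from Theorem~\ref{thm:BR}.
\end{proof}

Our argument says nothing about unimodality in the two families which are not Gorenstein. Ferroni~\cite{Ferroni} has shown that the IDP alone does not imply it.

\begin{question}
Is the $h^*$-vector of $\CRY_n$ unimodal for all $n$?
\end{question}

\section{The polytopes $B_n(231)$ and $B_n(321)$}\label{sec:one}

Both counterexamples use a standard obstruction, namely a face whose vertices do not generate its lattice. The work lies in finding the faces.

\begin{lemma}\label{lem:parity}
Let $F$ be a face of a lattice polytope $P$, and let $X$ be a lattice point of $mF$. Suppose that a linear form $\ell$ with integer coefficients is odd at $X$ and even at every lattice point of $F$. Then $P$ is not very ample.
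\end{lemma}

\begin{proof}
Take a vertex $v$ of $F$ and an integer $t\ge0$, so that $X+tv\in(m+t)F$. If this point were a sum of $m+t$ lattice points of $P$, then all of them would lie in $F$, since $F$ is a face. This is impossible because $\ell(X+tv)$ is odd.
\end{proof}

The same reasoning shows that every face of a very ample polytope is very ample.

In each of the next two proofs we start with the face $F_0$ on which $x_{i,j}=0$ whenever $X_{i,j}=0$. Its vertices are the pattern-avoiding permutations for which each $a_i$ indexes a nonzero entry in row $i$ of $X$. We then pass to smaller faces, using inequalities which hold at all vertices of the current face and are tight at $X/m$.

\subsection{The Pattern $231$}

\begin{thm}\label{thm:231}
The polytope $B_7(231)$ is not very ample.
\end{thm}

\begin{proof}
The ten permutations
\[
\begin{array}{ccccc}
7514326,&1325467,&1542367,&4312657,&4123657,\\
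7164325,&1243657,&1265347,&1327645,&1327456
\end{array}
\]
avoid $231$, and their matrices add up to $2X$, where
\[
X=\begin{bmatrix}
3&0&0&1&0&0&1\\
1&1&2&0&1&0&0\\
1&2&0&1&0&1&0\\
0&1&1&1&1&0&1\\
0&0&2&1&0&2&0\\
0&1&0&1&2&1&0\\
0&0&0&0&1&1&3
\end{bmatrix}.
\]
So $X$ is a lattice point of $5F_0$. The reflection $(i,j)\mapsto(8-j,8-i)$ fixes $X$ and preserves avoidance of $231$. It also fixes $x_{1,7}$ and interchanges the forms
\[
\ell=x_{2,5}+x_{3,1}-x_{4,2}\qquad\text{and}\qquad \ell'=x_{3,6}+x_{7,5}-x_{6,4}.
\]
Note that $\ell(X)=\ell'(X)=1$.

We first show that the only vertices of $F_0$ with $a_6=2$ are $7514326$ and $7164325$. By the first column of $X$, the value $1$ is among $a_1,a_2,a_3$. The other four of the first five entries exceed $2$, so they must decrease. Since $a_7\ge5$, they include $3$ and $4$, which gives $a_4=4$ and $a_5=3$. So $a_1a_2a_3$ consists of $1$ together with two of $5,6,7$ in decreasing order. Among these positions, $7$ can only be $a_1$, $5$ can only be $a_2$, and $6$ can only be $a_3$. Hence $a_1a_2a_3$ is $751$ or $716$, as claimed.

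In particular, $x_{6,2}\le x_{1,7}$ on $F_0$, with equality at $X/5$. Let $F_1$ be the face where equality holds. Apart from the two permutations just found, its vertices have $a_1\ne7$ and $a_6\ne2$.

Next we show that $\ell\ge0$ at every vertex of $F_0$ with $a_1\ne7$. It suffices to prove that $a_4=2$ and $a_3\ne1$ imply $a_2=5$. Under these assumptions $a_3\in\{4,6\}$, one of $a_1,a_2$ equals $1$, and the other exceeds $2$. This other entry must exceed $a_3$, or it would form a copy of $231$ with $a_3$ and $a_4$. So it is at least $5$. Since $a_1\in\{1,4\}$, it is $a_2$, and thus $a_2=5$. By reflection, $\ell'\ge0$ at the same vertices.

The pair $(\ell,\ell')$ equals $(2,0)$ at $7514326$ and $(0,2)$ at $7164325$. Therefore
\[
\ell+\ell'\ge 2x_{6,2}
\]
on $F_1$, with equality at $X/5$. Let $F_2$ be the face where equality holds. Every vertex of $F_2$ with $a_6\ne2$ has $\ell=\ell'=0$. So $\ell$ is even at all vertices of $F_2$, while $X\in5F_2$ and $\ell(X)=1$. Lemma~\ref{lem:parity} finishes the proof.
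\end{proof}

One can see concretely what goes wrong in trying to write $X$ as a sum of five vertices. The entry $X_{6,2}=1$ forces the use of $7514326$ or $7164325$. Subtracting the first removes the entries $(1,7)$, $(2,5)$, and $(3,1)$, and then no remaining permutation can account for the entry $(4,2)$. Subtracting the second strands the entry $(6,4)$ in the same way.

\subsection{The Pattern $321$}

\begin{thm}\label{thm:321}
The polytope $B_8(321)$ is not very ample.
\end{thm}

\begin{proof}
The eight permutations
\[
\begin{array}{cccc}
14526378,&34157826,&37124856,&13264578,\\
12467358,&13456728,&17234568,&12534768
\end{array}
\]
avoid $321$, and their matrices add up to $2X$, where
\[
X=\begin{bmatrix}
3&0&1&0&0&0&0&0\\
0&1&1&1&0&0&1&0\\
1&1&0&1&1&0&0&0\\
0&1&1&0&1&1&0&0\\
0&0&0&2&0&1&1&0\\
0&0&1&0&1&0&1&1\\
0&1&0&0&1&1&1&0\\
0&0&0&0&0&1&0&3
\end{bmatrix}.
\]
So $X$ is a lattice point of $4F_0$. The reflection $(i,j)\mapsto(9-j,9-i)$ fixes $X$, preserves avoidance of $321$, and interchanges
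\[
\ell=x_{2,4}+x_{4,2}-x_{1,3}\qquad\text{and}\qquad \ell'=x_{5,7}+x_{7,5}-x_{6,8}.
\]
Again $\ell(X)=\ell'(X)=1$.

We first show that $\ell\ge0$ on $F_0$. Suppose that a vertex has $a_1=3$. The first column of $X$ forces $a_3=1$. Then $a_2\ne2$, so $a_2\in\{4,7\}$. If $a_2=7$, then the smaller values to its right must increase, which forces $a_4=2$. So $a_2=4$ or $a_4=2$, as required. By reflection, $\ell'\ge0$ on $F_0$ as well.

Call the values $1,\dots,4$ {\em small} and the values $5,\dots,8$ {\em large}. A small value can occur in the last four positions only as $a_5=4$, $a_6=3$, or $a_7=2$. If two of these occurred, they would be preceded by a large value, creating a copy of $321$. Hence
\[
x_{5,4}+x_{6,3}+x_{7,2}\le1
\]
on $F_0$, with equality at $X/4$. Let $F_1$ be the face where equality holds. Each of its vertices has exactly one small value in the last four positions, and so exactly one large value in the first four.

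Suppose that a vertex of $F_1$ has $a_7=2$. The entries greater than $2$ among $a_1,\dots,a_6$ must increase, and $a_4$ is one of them. So $a_4$ is the large value in the first four positions, and $a_4\in\{5,6\}$. If $a_4=6$, then $5$ cannot occur in the first seven positions, although $a_8\in\{6,8\}$. So $a_4=5$. Thus $x_{7,2}\le x_{4,5}$ on $F_1$, with equality at $X/4$. Let $F_2$ be the face where equality holds.

Now suppose that a vertex of $F_2$ has $a_6=3$. Then $a_7\ne2$, so $a_4\ne5$, and hence $a_4\in\{2,6\}$. Also, the entries greater than $3$ among $a_1,\dots,a_5$ must increase.
\begin{itemize}
\item If $a_4=2$, then $4$ and a large value occur in the first three positions, in that order. Since $a_1=1$, we get $a_2=4$. So $\ell=2$.
\item If $a_4=6$, then $a_5=7$. The value $5$ is not in the first six positions and is not $a_8$, so $a_7=5$. So $\ell'=2$.
\end{itemize}
It follows that
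\[
\ell+\ell'\ge2x_{6,3}
\]
on $F_2$, with equality at $X/4$. Let $F_3$ be the face where equality holds. At each of its vertices, $(\ell,\ell')$ is $(0,0)$, $(2,0)$, or $(0,2)$. Since $X\in4F_3$ and $\ell(X)=1$, we are done by Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Larger Values of $n$}

\begin{lemma}\label{lem:monotone}
If $\pi$ has length at least two, then $B_n(\pi)$ is equivalent to a face of $B_{n+1}(\pi)$.
\end{lemma}

\begin{proof}
If $\pi$ does not begin with $1$, then an initial $1$ cannot take part in a copy of $\pi$, and we use the face $x_{1,1}=1$. Otherwise $\pi$ does not begin with its largest entry, and we use the face $x_{1,n+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Every pattern in $\symm_3$ is a dihedral image of $231$ or $321$. Since very ampleness passes to faces, the result follows from Theorems~\ref{thm:231} and~\ref{thm:321} and Lemma~\ref{lem:monotone}.
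\end{proof}

The IDP also passes to faces. So, by Lemma~\ref{lem:monotone}, once it fails for a pattern at some $n$ it fails for all larger $n$. Given the computations in~\cite{DS}, the first failure occurs at $n=6$ or $7$ for $231$, and at $n=6$, $7$, or $8$ for $321$.

\begin{question}
Are $B_6(231)$, $B_6(321)$, and $B_7(321)$ IDP?
\end{question}

\section{Avoiding One Pattern of Any Length}\label{sec:long}

To {\em standardize} a sequence of distinct real numbers is to replace it by the permutation with the same relative order. We now show that the polytope of a pattern has, as faces, the polytopes of its standardized prefixes.

\begin{prop}\label{prop:prefix}
Let $\pi=p_1\dots p_k\in\symm_k$, let $1\le j\le k$, and let $\rho$ be the standardization of $p_1\dots p_j$. Then $B_n(\rho)$ is equivalent to a face of $B_N(\pi)$, where $N=n+(k-j)(n+1)$.
\end{prop}

\begin{proof}
For $j<t\le k$, let $W_t$ be the word consisting of the numbers
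\[
g+\frac{p_t}{k+1},\qquad g=0,1,\dots,n,
\]
listed in decreasing order if $p_{t-1}<p_t$ and in increasing order if $p_{t-1}>p_t$. Given $\sig=a_1\dots a_n\in\symm_n$, put $W_j=\sig$ and let $\hat\sig\in\symm_N$ be the standardization of the concatenation $W_jW_{j+1}\dots W_k$. We claim that $\hat\sig$ contains $\pi$ if and only if $\sig$ contains $\rho$.

Suppose that $c_1\dots c_k$ is a copy of $\pi$ in the concatenation. We show by downward induction on $t\ge j$ that $c_t$ lies in $W_t$ or an earlier word. This is clear for $t=k$. If it holds for some $t>j$ but fails for $t-1$, then $c_{t-1}$ and $c_t$ both lie in $W_t$. But the order chosen for $W_t$ makes this impossible. Taking $t=j$, we see that $c_1\dots c_j$ is a copy of $\rho$ in $\sig$.

Conversely, let $c_1\dots c_j$ be a copy of $\rho$ in $\sig$. For $t>j$, let $g_t$ be the largest $c_s$ with $s\le j$ and $p_s<p_t$, or $0$ if there is none. Choose $c_t=g_t+p_t/(k+1)$ from $W_t$. For $s\le j$ we have $c_s\le g_t$ if $p_s<p_t$, and $c_s\ge g_t+1$ if $p_s>p_t$. For $t,t'>j$ with $p_t<p_{t'}$ we have $g_t\le g_{t'}$, and so $c_t<c_{t'}$. Thus $c_1\dots c_k$ is a copy of $\pi$, which proves the claim.

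The last $N-n$ entries of $\hat\sig$ do not depend on $\sig$. Setting the corresponding coordinates equal to $1$ defines a face of $B_N(\pi)$. By the claim, its vertices are the $\hat\sig$ with $\sig\in\Av_n(\rho)$. Deleting the rows and columns of the fixed entries is an equivalence from this face to $B_n(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply Proposition~\ref{prop:prefix} with $j=3$ and $n=8$, so that $N=9k-19$. By Theorem~\ref{thm:main}(c), $B_8(\rho)$ is not very ample, and hence neither is $B_N(\pi)$. Lemma~\ref{lem:monotone} gives the result for all larger sizes.
\end{proof}

If $\pi$ has length at most two, then $B_n(\pi)$ is a point or is empty. So we obtain the following answer to \cite[Question 5.15]{DS} for single patterns.

\begin{cor}
For a pattern $\pi$, all the nonempty polytopes $B_n(\pi)$ are IDP if and only if $\pi$ has length at most two. \qed
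\end{cor}

Corollary~\ref{cor:DS} and Theorem~\ref{thm:main} show that restricting to alternating permutations can restore the IDP, as it does for $123$. We do not know how often this happens.

\begin{question}
For which patterns $\pi$ is $\AltB_n(\pi)$ IDP for all $n$?
\end{question}

\end{document}
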